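\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HP}{\mathcal H^{k}_P}
\newcommand{\dP}{d_P}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ver}{\mathcal V}
\newcommand{\Adm}{\mathcal A}
\newcommand{\Fam}{\mathcal T}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\BMOP}{\operatorname{BMO}_P}
\newcommand{\Dt}{|D_t|^{1/2}}
\DeclareMathOperator{\LipP}{Lip_P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of parabolic rectifiable Reifenberg for measures}
\author{Claude}
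\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Koirala's parabolic rectifiable Reifenberg theorem for Radon measures on $\R^n\times\R$, in all dimensions and for the horizontal, vertical and mixed families of models. It rests on one inequality: a suitably smoothed density can be carried to the next smaller scale, at a nearby center, with a loss of order $\beta^2$. The mass and packing bounds follow directly, and rectifiability follows by applying the same inequality after a linear change of variables. No neck decomposition, Reifenberg parametrization or stopping-time argument is used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study measures on $\R^n\times\R$ whose parabolic Jones square function is bounded outside a set of controlled mass. Koirala \cite{Koi26} showed that, after a remainder of controlled mass is discarded, such a measure lives on a set with uniform packing bounds which is covered, up to a null set, by horizontal graphs and regular vertical graphs. We reprove this theorem in full by a different and elementary method. The argument has three parts.

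\begin{enumerate}
\item \emph{Points of high density} (Theorem~\ref{thm:point}). The support of a compactly supported measure contains a point where, at every scale, the density ratio plus the square function dominates the normalized total mass.

\item \emph{Regular rectifiability} (Theorem~\ref{thm:rect}). An upper Ahlfors regular set with finite square function is covered, up to a null set, by horizontal and regular vertical graphs with arbitrarily small constants. The directions of the graphs are found by applying (1) to linear images of the set.

\item \emph{Parabolic rectifiable Reifenberg theorem} (Theorem~\ref{thm:reifenberg}). The bound on the remainder and the packing estimate are each a single application of (1), and the graphs come from (2).
\end{enumerate}

\begin{remark}
\begin{enumerate}
\item The proof in \cite{Koi26} is given in Lean, within a library of about $176{,}000$ lines that also covers several characterization theorems. Those theorems are not treated here. As outlined in \cite[\S1.3]{Koi26}, that proof uses parabolic neck decompositions, charts built by multiscale projections, and a content estimate at each change of type. We construct no necks or approximating surfaces. From the literature we use only basic measure theory, Plancherel's theorem and the integral formula for the half derivative.

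\item For a Radon measure carried by one time slice, the argument is a proof of the Euclidean theorem of Edelen--Naber--Valtorta \cite[Theorem~1.1]{ENV25}. In that case one kernel suffices in Section~\ref{sec:point}, and the extension of Section~\ref{sec:time} is not needed.
\end{enumerate}
\end{remark}

\subsection{Historical background}
Beta numbers originate in the work of Jones \cite{Jon90} and David--Semmes \cite{DS91}. Azzam and Tolsa \cite{AT15,Tol15} proved that their square function detects rectifiability of measures with positive and finite upper density. A second line of work begins with Reifenberg's disk theorem \cite{Rei60} and its bi-Lipschitz refinements by Toro and David--Toro \cite{DT12,Tor95}. Naber and Valtorta \cite{NV17} turned this construction into mass bounds, which were generalized by Mi\'skiewicz \cite{Mis18} and, for arbitrary measures, by Edelen, Naber and Valtorta \cite{ENV25}; see also the notes \cite{Nab18}. These proofs of the mass bounds estimate the area of a sequence of approximating manifolds.

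In space-time, the Lipschitz theory of rectifiability was developed by Mattila \cite{Mat22}. Graphs with a half-time derivative in $\operatorname{BMO}$ come from layer potentials for the heat equation \cite{LM95}, and Hofmann, Lewis and Nystr\"om connected them with beta numbers \cite{HLN03,HLN04}. Coverings by such graphs were obtained for nodal and singular sets by Hallgren, Koirala and Ma \cite{HKM25}, and for Lipschitz graphs with finite square function by Bortz, Egert, Ferris and Saari \cite{BEFS26}. Since the appearance of \cite{Koi26}, Hoffman, Hyde and Mourgoglou \cite{HHM26} have given a parabolic David--Toro parametrization. Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH26} combine a regular bi-Lipschitz version of it with the stopping-time scheme of \cite{AT15} to treat the qualitative characterization in codimension one. Apart from \cite{Koi26}, we know of no earlier proof of Theorem~\ref{thm:reifenberg}.

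\subsection{Main difficulties}
Four obstacles have to be overcome; compare \cite[\S1.2]{Koi26}.

\begin{enumerate}[label=(D\arabic*)]
\item \emph{No density hypothesis.} The measure need not be doubling or spread out along its best model. Still, passing to the next scale may cost only a multiple of $\beta^2$.
\item \emph{Two types of models.} The best model can switch between horizontal and vertical infinitely often, so we cannot afford a constant factor per switch.
\item \emph{Rotation.} Even in good situations, successive best models differ by an angle of order $\beta$. These angles are square summable but need not be summable.
\item \emph{Regularity in time.} The vertical pieces must extend to entire graphs whose half-time derivative is small in $\operatorname{BMO}$.
\end{enumerate}

\subsection{Key ideas}
\begin{enumerate}[label=(I\arabic*)]
\item \emph{Following the maximum of a smoothed density} (D1). We measure density with a radially decreasing kernel which, on any model, is an average of translates of its own contraction. For a measure on a model, the density at one scale is then an average of densities at the next scale, and so one of these is at least as large. For a general measure the error is $O(\beta^2)$, by the Pythagorean gain familiar from \cite{Jon90}. The kernel is an infinite convolution of a classical kind \cite{Fab66,JW35}. Smoothed densities enter rectifiability in a different way in \cite{CGLT16,TT15}.

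\item \emph{Thin kernels} (D2). We use one kernel that is thin in time and one that is thin in space. Each has small integral over models of the other type, so a change of type costs nothing. This is an analytic form of Koirala's observation that models of different types meet in dimension at most $k-2$ \cite[(I2)]{Koi26}.

\item \emph{Stretching the normal directions} (D3). A linear map that expands the directions normal to a model changes beta numbers by a bounded factor, which is harmless at small scales. A point of high density for the stretched measure is a point where the original measure has definite mass in thin slabs of one fixed direction, at all small scales. This pins down the best models without summing any angles.

\item \emph{One Whitney extension} (D4). Once the direction is fixed, the best models are graphs of affine maps over a common base, and we glue these maps by partitions of unity. This step follows the scheme of \cite{DS91,HLN03}, which is also behind \cite{BEFS26,HKM25}. We check the $\operatorname{BMO}$ bound directly, by the usual almost orthogonality of smooth pieces.
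\end{enumerate}

The contributions of this paper are (I1), its adaptation (I2), and (I3).

\subsection*{LLM usage}
This paper was written by a large language model. Its proofs have not been formalized.

\section{Decomposition for measures}\label{sec:decomposition}

Let $n\ge1$ and $1\le k\le n+2$ be integers. On $X=\R^n\times\R$ put
\[
 \|(x,t)\|=\max\{|x|,|t|^{1/2}\},\qquad \dP(z,w)=\|z-w\|,\qquad \delta_r(x,t)=(rx,r^2t).
\]
Open balls are denoted by $P(z,r)$, Lebesgue measure by $|\cdot|$, and the Hausdorff measure defined by the sums $\sum(\diam U_i)^k$ by $\HP$. Measures are nonnegative and Borel, and \emph{locally Radon} means inner regular and finite on compact sets. Unless stated otherwise, $c,C>0$ depend only on $n$.

\subsection{Models, beta numbers and graphs}
We use the definitions of \cite{Koi26}. A \emph{linear model} is either $V\times\{0\}$ with $\dim V=k$ (\emph{horizontal}) or $W\times\R$ with $\dim W=k-2$ (\emph{vertical}), where $V,W$ are subspaces of $\R^n$. A \emph{model} $L$ is a translate of a linear model, which we denote by $\vec L$. The horizontal models form the family $\Hor_k$, the vertical ones form $\Ver_k$, and $\Adm_k=\Hor_k\cup\Ver_k$. For any one $\Fam$ of these three families, set
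\[
 \beta_{\mu,\Fam}(z,r)^2=\inf_{L\in\Fam}\frac1{r^{k+2}}\int_{P(z,r)}\dP(v,L)^2\,d\mu(v),
 \qquad S^R_{\mu,\Fam}(z)=\int_0^R\beta_{\mu,\Fam}(z,r)^2\,\frac{dr}r ,
\]
with $\inf\emptyset=\infty$. We omit $\Fam$ when it is $\Adm_k$. Clearly $\beta_\nu\le\beta_{\mu,\Fam}$ if $\nu\le\mu$.

Let $\mu$ be locally Radon and $\Fam\ne\emptyset$. The first integral is continuous in $L$ and, unless the ball is null, tends to infinity as $L$ leaves every bounded set. So the infimum is attained, by a \emph{best model}. It can also be computed over a countable set of models, so $\beta$ and $S^R$ are Borel functions. Enlarging the domain of integration gives
\begin{equation}\label{eq:compare}
 \beta_{\mu,\Fam}(z,r)^2\le C\Bigl(\frac sr\Bigr)^{k+2}\int_s^{2s}\beta_{\mu,\Fam}(w,\rho)^2\,\frac{d\rho}\rho
 \qquad\text{if }P(z,r)\subset P(w,s).
\end{equation}

When a linear model $L$ is under discussion, $\pi$ is the Euclidean orthogonal projection onto it. We have $\|\pi v\|\le\|v\|$ and $\dP(v,L)=\|v-\pi v\|$. In particular $\dP(\cdot,L)$ is subadditive and homogeneous under $\delta_r$. We write $m_L$ for Lebesgue measure on a model $L$. A ball of radius $r$ centered on $L$ has $m_L$-measure comparable to $r^k$.

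\begin{definition}
A \emph{horizontal graph of slope at most $\varepsilon$} is a translate of $\{(u+f(u),\tau(u)):u\in D\}$. Here $D$ is any subset of a $k$-dimensional subspace $V\subset\R^n$, and $f:D\to V^\perp$ and $\tau:D\to\R$ satisfy
\[
 \max\{|f(u)-f(v)|,|\tau(u)-\tau(v)|^{1/2}\}\le\varepsilon|u-v|.
\]
A \emph{regular vertical graph of norm at most $\varepsilon$} is a translate of $\{(u+G(u,t),t):(u,t)\in W\times\R\}$. Here $\dim W=k-2$, and $G:W\times\R\to W^\perp$ satisfies
\[
 \LipP G+\|\Dt G\|_{\BMOP}\le\varepsilon ,
\]
where $\LipP$ is the Lipschitz constant for $\dP$, $\Dt$ is the Fourier multiplier $|\tau|^{1/2}$ in time, and $\|\cdot\|_{\BMOP}$ is the supremum of the mean oscillations over $\dP$-balls of $W\times\R$.
\end{definition}

\subsection{The parabolic rectifiable Reifenberg theorem}

\begin{theorem}[{Koirala \cite[\S2.2]{Koi26}}]\label{thm:reifenberg}
There is $C=C(n)$ for which the following holds. Suppose that $\mu$ is locally Radon on $X$, that $\Fam\in\{\Hor_k,\Ver_k,\Adm_k\}$, and that
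\[
 \mu\bigl(P(0,1)\cap\{S^2_{\mu,\Fam}>M\}\bigr)\le\Gamma
\]
for some $M,\Gamma\ge0$. Then $P(0,1)$ contains disjoint Borel sets $D_H,D_V$ for which the measures $\mu_H=\mu\restr D_H$, $\mu_V=\mu\restr D_V$, $\mu_+=\mu\restr(D_H\cup D_V)^c$ and the sets $K_H=\supp\mu_H$, $K_V=\supp\mu_V$, $K=K_H\cup K_V$ have these properties.
\begin{enumerate}
\item $\mu=\mu_++\mu_H+\mu_V$, and $\mu_+(P(0,1))\le CM+\Gamma$.
\item $K_H,K_V\subset\overline{P(0,1)}$ are compact. If $k>n$ or $\Fam=\Ver_k$, then $\mu_H=0$. If $k=1$ or $\Fam=\Hor_k$, then $\mu_V=0$.
\item Let $\varepsilon>0$. Countably many horizontal graphs of slope at most $\varepsilon$ cover $\HP$-almost all of $K_H$. Countably many regular vertical graphs of norm at most $\varepsilon$, each with $G$ constant outside a compact set, cover $\HP$-almost all of $K_V$.
\item Let $q\in X$ and $0<r\le R\le1$. Then
\[
 \HP(K\cap P(q,R))\le CR^k,\qquad |\{z:\dP(z,K)<r\}|\le Cr^{n+2-k},
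\]
and $r$-separated subsets of $K\cap P(q,R)$ have cardinality at most $C(R/r)^k$. Disjoint balls $P(z_i,r_i)$ with $z_i\in K\cap P(q,R)$ and $r_i\le R$ satisfy
\begin{equation}\label{eq:packing}
 \sum_ir_i^k\le CR^k .
\end{equation}
\end{enumerate}
When $k=n+2$ and $\Fam=\Adm_k=\Ver_k$, no hypothesis is needed and one can take $\mu_+(P(0,1))=0$.
\end{theorem}

We deduce it from the next two theorems, which are proved in Sections~\ref{sec:point}--\ref{sec:time}.

\begin{theorem}[Points of high density]\label{thm:point}
There is $C_0=C_0(n)$ such that every nonzero finite measure $\nu$ supported in a ball $\overline{P(q,R)}$ has a point $w\in\supp\nu$ with
\[
 \frac{\nu(X)}{R^k}\le C_0\Bigl(\frac{\nu(P(w,r))}{r^k}+S^R_\nu(w)\Bigr)\qquad\text{for all }0<r\le R .
\]
\end{theorem}

\begin{theorem}[Regular rectifiability]\label{thm:rect}
Let $\Fam\ne\emptyset$, let $Y\subset X$ be compact and let $\sigma=\HP\restr Y$. Assume that $\sigma(P(z,r))\le Ar^k$ for all balls and that $S^1_{\sigma,\Fam}<\infty$ on $Y$. Then for each $\varepsilon>0$ the set $Y$ is the union of a $\sigma$-null set and countably many compact pieces, each contained in
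\begin{itemize}
\item a horizontal graph of slope at most $\varepsilon$, or
\item a regular vertical graph of norm at most $\varepsilon$ with $G$ constant outside a compact set.
\end{itemize}
A type of graph is used only if $\Fam$ contains models of that type.
\end{theorem}

In Euclidean space, an estimate like Theorem~\ref{thm:point} is a consequence of \cite[Theorem~1.1]{ENV25}, whose conclusion includes the noncollapsing condition in \eqref{eq:Y} below. We reverse this logic, and take noncollapsing as the definition of the good set.

\begin{proof}[Proof of Theorem~\ref{thm:reifenberg}]
For a set $K\subset\overline{P(0,1)}$, all of (4) follows from \eqref{eq:packing} for finite families. Indeed, balls of radius $r/2$ around $r$-separated points are disjoint, which gives the cardinality bound. Taking maximal separated sets, we can then cover $K\cap P(q,R)$ by $C(R/r)^k$ balls of radius $r$, and $K$ by $Cr^{-k}$ such balls. This gives the two measure bounds.

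\emph{Step 1: degenerate cases.} Let $E_0=P(0,1)\cap\{S^2_{\mu,\Fam}\le M\}$. If $E_0=\emptyset$, take $D_H=D_V=\emptyset$. Otherwise fix $z\in E_0$, and note that $\Fam\ne\emptyset$. If $M=0$, then $\beta_{\mu,\Fam}(z,r)=0$ for some $r\in(1+\|z\|,2)$, so one model $L\in\Fam$ carries $\mu\restr P(0,1)$. For $k=n+2$ this is true of every $\mu$, with $L=X$. In both cases let $L\cap P(0,1)$ be $D_H$ or $D_V$, according to the type of $L$, and let the other set be empty. Then $\mu_+(P(0,1))=0$, the model $L$ is a graph with constant $0$, and \eqref{eq:packing} follows by comparing $m_L$-measures.

\emph{Step 2: the remainder.} Now let $M>0$. Choose a compact $E\subset E_0$ with $\mu(E_0\setminus E)\le M$, put $\nu=\mu\restr E$, and define
\begin{equation}\label{eq:Y}
 Y=\{z\in E:\nu(P(z,r))\ge Mr^k\text{ for all }0<r\le1\}.
\end{equation}
This set is compact, because $P(z',r')\subset P(z,r)$ when $r'<r$ and $z'$ is close enough to $z$. Every measure $\nu'\le\nu$ is supported in $E$, and so satisfies $S^2_{\nu'}\le M$ on its support.

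Let $F\subset E\setminus Y$ be compact with $\nu(F)>0$. Apply Theorem~\ref{thm:point} to $\nu\restr F$ in $\overline{P(0,1)}$. The resulting point $w$ is not in $Y$, so $\nu(P(w,r))<Mr^k$ for some $r\le1$, and hence $\nu(F)\le2C_0M$. By inner regularity, $\nu(E\setminus Y)\le2C_0M$.

\emph{Step 3: packing.} Take finitely many disjoint balls $P(z_i,r_i)$ with $z_i\in Y\cap P(q,R)$ and $r_i\le R\le1$. By \eqref{eq:Y} we can multiply $\nu\restr P(z_i,r_i/2)$ by a factor at most $1$ so that its mass becomes $M(r_i/2)^k$. Let $\nu'\le\nu$ be the sum of these measures, and apply Theorem~\ref{thm:point} to $\nu'$ in $\overline{P(q,2R)}$. The resulting point $w$ lies in some $\overline{P(z_l,r_l/2)}$. Then $P(w,r_l/2)\subset P(z_l,r_l)$, so $\nu'(P(w,r_l/2))\le M(r_l/2)^k$. Therefore
\[
 (2R)^{-k}\sum_iM(r_i/2)^k\le2C_0M .
\]
Thus $Y$ and all its subsets satisfy (4).

\emph{Step 4: graphs.} By Step~3, $\sigma=\HP\restr Y$ is finite and $\sigma(P(z,r))\le Cr^k$ for all balls. If $F\subset Y$ is compact, $r\le1$, and a maximal $r$-separated subset of $F$ has $N$ points, then $F$ is covered by $N$ sets of diameter at most $2r$, while
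\[
 NM(r/2)^k\le\nu(\{z:\dP(z,F)<r\})
\]
by \eqref{eq:Y}. Letting $r\to0$ and using inner regularity, we get $\sigma\le4^kM^{-1}\nu$. Hence $S^1_{\sigma,\Fam}\le4^k$ on $Y$, and Theorem~\ref{thm:rect} applies.

Let $H_j$ and $V_j$ be the unions of the horizontal and of the vertical pieces for $\varepsilon=1/j$, and put $H=\bigcap_i\bigcup_{j\ge i}H_j$. For every $\varepsilon>0$ we have $H\subset\bigcup_{j\ge1/\varepsilon}H_j$, and $\sigma$-almost every point of $Y\setminus H$ lies in $V_j$ for all large $j$. So $H$ and $Y\setminus H$ have the horizontal and the vertical covering property of (3), respectively. If $\Fam$ has no horizontal models, then $H=\emptyset$. If it has no vertical models, then $\sigma(Y\setminus H)=0$, and we replace $H$ by $Y$.

Finally choose compact sets $D_H\subset H$ and $D_V\subset Y\setminus H$ with $\nu(Y\setminus(D_H\cup D_V))\le M$. Then $K_H\subset D_H$ and $K_V\subset D_V$, which gives (2)--(4), and $\mu_+(P(0,1))\le\Gamma+(2C_0+2)M$.
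\end{proof}

\section{Points of high density}\label{sec:point}

\subsection{Two kernels}
For $1\le d\le n$ fix a smooth, radial, radially nonincreasing probability density $\zeta_d$ on $\R^d$ with support in $\{|x|<1/2\}$. For $0<a\le1/2$ let $\varphi_{d,a}$ be the density of $\sum_{j\ge0}a^j\xi_j$, where the $\xi_j$ are independent with density $\zeta_d$. Splitting off $\xi_0$ shows that $\varphi_{d,a}$ is smooth, that it is bounded by $\sup\zeta_d$, and that
\begin{equation}\label{eq:refinable}
 \varphi_{d,a}=\zeta_d*\bigl(a^{-d}\varphi_{d,a}(\cdot/a)\bigr).
\end{equation}
It is supported in the open unit ball. It is radial and radially nonincreasing, being a pointwise limit of finite convolutions of such functions. (This class is closed under convolution: by the layer cake formula it suffices to consider indicators of balls, and the volume of the intersection of two balls does not increase as their centers move apart.)

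Write $\varphi_{d,a}(x)=h_{d,a}(|x|^2)$. Then $h_{d,a}$ is nonincreasing, positive at $0$ and zero on $[1,\infty)$. It is Lipschitz, since $\nabla\varphi_{d,a}(0)=0$ implies $|\nabla\varphi_{d,a}(x)|\le C|x|$. For $d=0$ put $h_{0,a}(s)=(1-s)_+$. Given $0<\lambda\le1/2$, the \emph{horizontal} and \emph{vertical kernels} on $X$ are
\begin{align*}
 \Phi^H(x,t)&=h_{k,\lambda}(|x|^2)\,\bigl(1-|t|/\lambda^2\bigr)_+ &&(\text{defined if }k\le n),\\
 \Phi^V(x,t)&=\lambda^{2-k}\,h_{k-2,\lambda}(|x|^2/\lambda^2)\,h_{1,\lambda^2}(t^2) &&(\text{defined if }k\ge2).
\end{align*}
For a kernel $\Phi$ let $\Phi_r=r^{-k}\Phi\circ\delta_{1/r}$. This function vanishes outside $P(0,r)$, and its restriction to any linear model of its own type is a probability density.

\begin{lemma}\label{lem:refine}
There is $\lambda=\lambda(n)\in(0,1/2]$ with the following property. Let $\Phi$ be either kernel, $L$ a linear model, and $\Psi$ the kernel of the same type as $L$. Then there is a measure $\kappa$ on $L$, of mass at most $1$, such that
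\[
 \Phi(v)\le\int_L\Psi_\lambda(v-y)\,d\kappa(y)\qquad(v\in L).
\]
\end{lemma}

\begin{proof}
If $\Phi=\Psi$, then \eqref{eq:refinable} gives equality. The density of $\kappa$ is $\zeta_k(x)$ in the horizontal case and $\lambda^{2-k}\zeta_{k-2}(x/\lambda)\zeta_1(t)$ in the vertical case, where the spatial factor is absent if $k=2$.

If $\Phi\ne\Psi$, let $N$ be the $\lambda$-neighborhood of $L\cap\supp\Phi$ in $L$, and let $\kappa=(\sup\Phi)\,m_L\restr N$. The integral then equals $\sup\Phi$ for $v\in L\cap\supp\Phi$, so the inequality holds. If $\Phi=\Phi^H$, then $L$ is vertical, $N\subset\{|x|\le2,\ |t|\le2\lambda^2\}$ and $\sup\Phi\le C$. If $\Phi=\Phi^V$, then $L$ is horizontal, $N\subset\{|x|\le2\lambda\}$ and $\sup\Phi\le C\lambda^{2-k}$. In both cases $\kappa(L)\le C\lambda^2$ with $C$ independent of $\lambda$, and we take $\lambda$ small.
\end{proof}

Fix this $\lambda$. Each kernel now satisfies
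\begin{equation}\label{eq:size}
 c\,\mathbf 1_{P(0,c)}\le\Phi\le C\,\mathbf 1_{P(0,1)},
\end{equation}
and is a nonincreasing Lipschitz function of $|x|^2$ and $|t|$. Projecting $v=(x,t)$ onto a linear model $L$ of either type lowers each of $|x|^2$ and $|t|$ by an amount between $0$ and $\dP(v,L)^2$. Hence
\begin{equation}\label{eq:pythagoras}
 \Phi(v)\le\Phi(\pi v)\le\Phi(v)+C\,\dP(v,L)^2\qquad(v\in X),
\end{equation}
and the same holds for $\Phi_\lambda$.

\subsection{Passing to the next scale}
For a finite measure $\nu$ define the smoothed density
\[
 \theta(z,r)=\max_\Phi\int\Phi_r(v-z)\,d\nu(v),
\]
where the maximum is over the one or two available kernels. It is continuous in $z$.

\begin{lemma}\label{lem:step}
For all $z\in X$ and $r>0$,
\[
 \theta(z,r)\le\max_{\|y-z\|\le2r}\theta(y,\lambda r)+C\beta_\nu(z,r)^2 .
\]
\end{lemma}

\begin{proof}
By translation and scaling, assume $z=0$ and $r=1$. Write a best model for $\beta_\nu(0,1)$ as $p+L$, with $L$ linear and $\pi p=0$. Let $\Phi$ be a kernel, and take $\Psi$ and $\kappa$ from Lemma~\ref{lem:refine}. For $v\in X$ and $y\in L$ we have $\pi(v-p-y)=\pi v-y$ and $\dP(v-p-y,L)=\dP(v,p+L)$. So \eqref{eq:pythagoras} and Lemma~\ref{lem:refine} give
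\[
 \Phi(v)\le\Phi(\pi v)\le\int\Psi_\lambda(\pi v-y)\,d\kappa(y)
 \le\int\Psi_\lambda(v-p-y)\,d\kappa(y)+C\,\dP(v,p+L)^2 .
\]
Integrate against $\nu$ over $P(0,1)$, outside of which $\Phi$ vanishes. The last term contributes $C\beta_\nu(0,1)^2$. The integral $\int_{P(0,1)}\Psi_\lambda(v-p-y)\,d\nu(v)$ is at most $\theta(p+y,\lambda)$, and it is zero unless $\|p+y\|\le2$. Since $\kappa(L)\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $r_j=\lambda^jR/10$. The ball $\overline{P(q,R)}$ is covered by $C$ balls of radius $cr_0$, so \eqref{eq:size} gives a point $z_0$ with $\nu(X)R^{-k}\le C\theta(z_0,r_0)$. Given $z_j$, let $z_{j+1}$ maximize $\theta(y,r_{j+1})$ over $\|y-z_j\|\le2r_j$. The points $z_j$ converge to some $w$, and $\|z_j-w\|\le4r_j$. If $\theta(z_j,r_j)>0$, then $P(z_j,r_j)$ contains a point $y$ of $\supp\nu$, and so $\theta(z_{j+1},r_{j+1})\ge\theta(y,r_{j+1})>0$. By induction every $P(z_j,r_j)$ meets $\supp\nu$, and thus $w\in\supp\nu$.

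We have $P(z_i,r_i)\subset P(w,5r_i)$, and the intervals $(5r_i,10r_i)$ are disjoint subsets of $(0,R)$. Summing Lemma~\ref{lem:step} and using \eqref{eq:size} and \eqref{eq:compare}, we obtain for every $j$
\[
 \theta(z_0,r_0)\le\theta(z_j,r_j)+C\sum_{i<j}\beta_\nu(z_i,r_i)^2
 \le C\,\frac{\nu(P(w,5r_j))}{r_j^k}+CS^R_\nu(w).
\]
Given $0<r\le R$, take the least $j$ with $5r_j\le r$. Then $r\le Cr_j$, and the theorem follows.
\end{proof}

\section{Lipschitz graphs}\label{sec:lipschitz}

In this section and the next, $\Fam,Y,\sigma,A$ are as in Theorem~\ref{thm:rect}, and constants may also depend on $A$. We abbreviate $\beta=\beta_{\sigma,\Fam}$ and $S^R=S^R_{\sigma,\Fam}$, and we fix a best model $L(z,r)\in\Fam$ for each $\beta(z,r)$. At each point of $Y$ we have $S^R\downarrow0$ as $R\downarrow0$. So by countable additivity and inner regularity, for each $\alpha>0$, every Borel set of positive $\sigma$-measure contains a compact subset of $Y$ of positive measure on which $S^R\le\alpha$ for some fixed $R>0$.

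\subsection{Slabs with a fixed direction}
Let $\Fam_0$ be a countable dense subset of the linear models in $\Fam$. For $0<\eta<1$ and $L\in\Fam_0$ define the slab
\[
 Q_L(z,r)=\{v\in P(z,r):\dP(v-z,L)<\eta r\}.
\]
It is essential in the next lemma that $c_0$ does not depend on the thickness $\eta$.

\begin{lemma}\label{lem:slab}
Let $c_0=4^{-k-1}/(2C_0)$ and $0<\eta<1$. For $\sigma$-almost every $z$ there are $L\in\Fam_0$ and an integer $i\ge1$ such that
\[
 \sigma(Q_L(z,r))\ge c_0r^k\qquad\text{for all }0<r\le1/i .
\]
\end{lemma}

\begin{proof}
For fixed $L$ and $i$, the points with this property form a closed set, as for \eqref{eq:Y}. Suppose that the lemma fails, and let $\alpha=\alpha(n,\eta)>0$ be small. Then there are $R>0$ and a compact set $F\subset Y$ of exceptional points with $\sigma(F)>0$ and $S^{4R}\le\alpha$ on $F$.

There are $z\in F$ and $0<r\le R$ with $\sigma(F\cap P(z,r))\ge r^k/2$. Otherwise $\sigma(F\cap U)\le\frac12(\diam U)^k$ for every closed set $U$ of diameter less than $R$, and summing over covers of $F$ would give $\sigma(F)\le\frac12\HP(F)=\frac12\sigma(F)$.

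By \eqref{eq:compare}, $\beta(z,r)^2\le C\alpha<\eta^2/4$. So some translate $L'$ of some $L\in\Fam_0$ satisfies $\int_{P(z,r)}\dP(v,L')^2\,d\sigma\le\eta^2r^{k+2}/4$. By Chebyshev's inequality, the set
\[
 F'=\{v\in F\cap P(z,r):\dP(v,L')<\eta r\}
\]
has $\sigma(F')\ge r^k/4$. Let $\pi$ be the projection onto $L$, and put
\[
 Tv=\pi v+\delta_{1/\eta}(v-\pi v),\qquad \nu=T_\#(\sigma\restr F').
\]
The map $T$ is linear and invertible and acts separately on space and time, so it maps models to models. It satisfies
\[
 \|v\|\le\|Tv\|\le\eta^{-1}\|v\|,\qquad \eta^{-1}\dP(v,L)\le\|Tv\|\le\|v\|+\eta^{-1}\dP(v,L).
\]
The lower bounds give $T^{-1}P(Tw,s)\subset Q_L(w,s)\subset P(w,s)$ for all $w$ and $s$. Together with the upper bounds, this yields
\[
 \nu(P(Tw,s))\le\sigma(Q_L(w,s)),\qquad \beta_\nu(Tw,s)^2\le\eta^{-2}\beta(w,s)^2,\qquad \diam TF'\le4r .
\]
Apply Theorem~\ref{thm:point} to $\nu$ in a ball of radius $4r$. Since $\supp\nu\subset TF$, we obtain $w\in F$ with
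\[
 4^{-k-1}\le C_0\bigl(s^{-k}\sigma(Q_L(w,s))+\eta^{-2}\alpha\bigr)\qquad(0<s\le4r).
\]
If $\alpha\le c_0\eta^2$, this says that $w$ is not exceptional, a contradiction.
\end{proof}

\subsection{Tilting and cones}
Two models that are close to a common set of definite mass are almost parallel. Estimates of this kind are standard \cite{DS91,NV17}. The following pigeonhole proof does not distinguish between the types.

\begin{lemma}\label{lem:tilt}
Let $Z\subset P(z,r)$ be a Borel set with $\sigma(Z)\ge c_0r^k/2$. Suppose that all points of $Z$ are within distance $h\ge0$ of each of two models $L$ and $L'$. Then
\[
 \dP(e,\vec L)\le C\,\frac hr\,\|e\|\qquad\text{for all }e\in\vec L'.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $h>r$, and the case $h=0$ follows by a limit. So let $0<h\le r$. By dilation we may assume $\|e\|=r$. Put $m=m_{L'}$ and $U=\{y\in L':\dP(y,Z)<2h\}$. For $v\in Z$, the set $L'\cap P(v,2h)$ lies in $U$ and contains a ball of $L'$ of radius $h$. By Fubini's theorem,
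\[
 ch^k\sigma(Z)\le\int_U\sigma(P(y,2h))\,dm(y)\le A(2h)^km(U),
\]
so $m(U)\ge cr^k$.

Ordinary scalar multiples satisfy $s\|v\|\le\|sv\|\le\|v\|$ for $0\le s\le1$. Hence the translates $U+(i/N)e$, $0\le i\le N$, all lie in $L'\cap P(z,4r)$, a set of measure at most $Cr^k$. For a large $N=N(n,A)$, two of them must meet. Thus $se\in U-U$ for some $s\in[1/N,1]$. Points of $U$ are within $3h$ of $L$, so
\[
 N^{-1}\dP(e,\vec L)\le\dP(se,\vec L)\le6h.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cone}
Let $0<\gamma\le1$, and let $B\subset Y$ be a Borel set with $\sigma(B)>0$. There are a linear model $L\in\Fam$, a radius $R>0$ and a compact $F\subset B$, with $\sigma(F)>0$ and $\diam F<R/26$, such that for all $z,w\in F$ and $0<r\le R$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma(P(z,r))\ge c_0r^k$ and $S^R(z)\le\gamma^2$;
\item $\|v-\pi v\|\le\gamma\|\pi v\|$ for $v=w-z$ and for every $v\in\vec L(z,r)$, where $\pi$ projects onto $L$.
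\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=\eta(n,A,\gamma)$ be small; the constants below do not depend on it. By Lemma~\ref{lem:slab}, \eqref{eq:compare} and countable additivity, we can choose $L\in\Fam_0$, then $R$, and then a compact $F\subset B$ of positive measure and diameter less than $R/26$, so that
\[
 \sigma(Q_L(z,r))\ge c_0r^k,\qquad \beta(z,r)\le\eta,\qquad S^R(z)\le\gamma^2\qquad(z\in F,\ 0<r\le R).
\]
This gives (a). By Chebyshev's inequality, all points of $P(z,r)$ outside a set of measure at most $\frac12c_0(r/2)^k$ are within $C\eta r$ of $L(z,r)$. Let $Z$ consist of those among them that lie in $Q_L(z,r)$. Lemma~\ref{lem:tilt}, applied to $z+L$ and $L(z,r)$, gives
\begin{equation}\label{eq:cone}
 \dP(v,L)\le C\eta\|v\|
\end{equation}
for all $v\in\vec L(z,r)$.

Now let $w\in F\setminus\{z\}$ and $r=2\|w-z\|$. The slabs $Q_L(z,r/2)$ and $Q_L(w,r/2)$ lie in $P(z,r)$ and have measure at least $c_0(r/2)^k$. So each contains a point within $C\eta r$ of $L(z,r)$. This gives $z',w'\in L(z,r)$ with
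\[
 \dP(z'-z,L)+\dP(w'-w,L)\le C\eta r,\qquad \|w'-z'\|\le Cr .
\]
As \eqref{eq:cone} holds for $w'-z'$, it holds for $w-z$ with a larger constant. Finally $\|v\|\le\|\pi v\|+\dP(v,L)$, so \eqref{eq:cone} implies (b) once $C\eta\le\gamma/2$.
\end{proof}

If $L$ is horizontal, condition (b) for $v=w-z$ says precisely that $F$ is a horizontal graph over $L$ of slope at most $\gamma$. It remains to treat vertical $L$.

\section{Regularity in time}\label{sec:time}

Let $L=W\times\R$ be a vertical linear model, with variables $y=(u,t)$. We write $\nabla$ for the derivative in $u$, which is zero if $W=\{0\}$, and $\Lambda=\Dt$.

\subsection{Sums of smooth pieces}

\begin{lemma}\label{lem:bmo}
Let $r_j=4^{-j}r_0$ for $j\ge0$. Let $g_j:L\to W^\perp$ be smooth functions supported in a common ball, and suppose that
\begin{equation}\label{eq:pieces}
 \sum_j\bigl(r_j^{a+2b-1}|\nabla^a\partial_t^bg_j(y)|\bigr)^2\le\gamma^2\qquad(y\in L,\ 0\le a\le1,\ 0\le b\le2).
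\end{equation}
Then $g=\sum_jg_j$ converges uniformly, $|g(u,t)-g(u,s)|\le C\gamma|t-s|^{1/2}$, and $\|\Lambda g\|_{\BMOP}\le C\gamma$.
\end{lemma}

\begin{proof}
We have $|g_j|\le\gamma r_j$ and $|\partial_tg_j|\le\gamma/r_j$. This gives uniform convergence, and
\[
 |g(u,t)-g(u,s)|\le\gamma\sum_j\min\{2r_j,|t-s|/r_j\}\le C\gamma|t-s|^{1/2}.
\]
For $h\in C_c^\infty(L)$ we use the classical formula
\begin{equation}\label{eq:half}
 \Lambda h(u,t)=c\int_\R\frac{h(u,t)-h(u,t+s)}{|s|^{3/2}}\,ds .
\end{equation}
Splitting the integral at $|s|=r^2$ shows that, for every $r>0$,
\begin{equation}\label{eq:sup}
 \|\Lambda h\|_\infty\le C\bigl(r^{-1}\|h\|_\infty+r\|\partial_th\|_\infty\bigr).
\end{equation}
For finitely many $h_j\in C_c^\infty(L)$ and $i\le j$, Plancherel's theorem gives
\[
 |\langle\Lambda h_i,\Lambda h_j\rangle|\le C\|\partial_th_i\|_2\|h_j\|_2=C\,4^{i-j}\bigl(r_i\|\partial_th_i\|_2\bigr)\bigl(r_j^{-1}\|h_j\|_2\bigr),
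\]
and therefore
\begin{equation}\label{eq:L2}
 \Bigl\|\sum_j\Lambda h_j\Bigr\|_2^2\le C\int_L\sum_j\bigl(r_j^{-2}|h_j|^2+r_j^2|\partial_th_j|^2\bigr).
\end{equation}
By \eqref{eq:pieces} and \eqref{eq:L2}, the series $\sum\Lambda g_j$ converges in $L^2$. Its sum is $\Lambda g$, since $\sum g_j=g$ in $L^2$. It is thus enough to prove the $\operatorname{BMO}$ bound for finite sums.

Fix a ball $P=P(y,r)$ of $L$. Take a smooth $0\le\chi\le1$, equal to $1$ on $P(y,2r)$ and supported in $P(y,3r)$, with $|\partial_t\chi|\le Cr^{-2}$. Write
\[
 g=\sum_{r_j>r}g_j+\sum_{r_j\le r}\chi g_j+(1-\chi)\sum_{r_j\le r}g_j=g'+g''+g'''.
\]
Applying \eqref{eq:sup} at radius $r_j$ to $\nabla g_j$ and $\partial_tg_j$, we find $|\nabla\Lambda g_j|\le C\gamma/r_j$ and $|\partial_t\Lambda g_j|\le C\gamma/r_j^2$. So the oscillation of $\Lambda g'$ on $P$ is at most $C\gamma\sum_{r_j>r}r/r_j\le C\gamma$. For $r_j\le r$ we have $r_j|\partial_t(\chi g_j)|\le r_j|\partial_tg_j|+Cr_j^{-1}|g_j|$, so \eqref{eq:L2} and \eqref{eq:pieces} give $\|\Lambda g''\|_2^2\le C\gamma^2m_L(P)$. Finally, $g'''$ vanishes on $P(y,2r)$ and is bounded by $C\gamma r$. So on $P$, by \eqref{eq:half},
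\[
 |\Lambda g'''|\le C\gamma r\int_{|s|\ge r^2}|s|^{-3/2}\,ds\le C\gamma .
\]
Each of $\Lambda g'$, $\Lambda g''$, $\Lambda g'''$ therefore has mean oscillation at most $C\gamma$ on $P$.
\end{proof}

\subsection{Regular extension}

\begin{proposition}\label{prop:extension}
Let $L,R,F$ be given by Proposition~\ref{prop:cone}, with $L=W\times\R$ vertical. Then $F$ is contained in a regular vertical graph of norm at most $C\gamma$, with $G$ constant outside a compact set.
\end{proposition}

\begin{proof}
\emph{Step 1: affine maps.} Let $D=\pi F$. By (b), each $p\in D$ is the projection of a unique point $z_p=p+(f(p),0)$ of $F$. The map $f:D\to W^\perp$ is $\gamma$-Lipschitz, and $\|z_p-z_q\|\le2\|p-q\|$.

For $r\le R$, condition (b) also makes $\pi$ injective on $\vec L(z_p,r)$. This model cannot be horizontal, because $\pi$ would then inject a $k$-dimensional vector space into $W\times\{0\}$. So $L(z_p,r)$ is vertical, and by (b) it is the graph of an affine map $\ell_{p,r}:L\to W^\perp$, independent of $t$, with $|\nabla\ell_{p,r}|\le\gamma\le1$. The height of a point over such a graph, measured along $W^\perp$, is at most twice its distance to the graph.

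Put $r_j=4^{-j}R/26$. For $y\in L$ choose a nearest point $y^*\in D$, and let $\beta_j(y)=\beta(z_{y^*},13r_j)$. By \eqref{eq:compare} and (a),
\begin{equation}\label{eq:betasum}
 \sum_{j\ge0}\beta_j(y)^2\le CS^R(z_{y^*})\le C\gamma^2 .
\end{equation}
We claim that if $p\in D$, $\|p-y\|<3r_j$ and $i\in\{j,j+1\}$, then
\begin{equation}\label{eq:coherent}
 |\ell(y)|+r_j|\nabla\ell|\le Cr_j\beta_j(y),\qquad\text{where }\ell=\ell_{p,r_i}-\ell_{y^*,13r_j}.
\end{equation}
Indeed, $\|p-y^*\|<6r_j$, so $P(z_p,r_i)\subset P(z_{y^*},13r_j)$. The integral over the smaller ball of the squared distance to $L(z_{y^*},13r_j)$ is thus at most $(13r_j)^{k+2}\beta_j(y)^2$. By minimality the same bound holds for $L(z_p,r_i)$. By (a) and Chebyshev's inequality, a set $Z\subset P(z_p,r_i)$ with $\sigma(Z)\ge c_0r_i^k/2$ lies within $h=Cr_j\beta_j(y)$ of both models. Lemma~\ref{lem:tilt} gives $|\nabla\ell|\le C\beta_j(y)$. For $v\in Z$ we also have $|\ell(\pi v)|\le4h$ and $\|\pi v-y\|\le4r_j$. This proves \eqref{eq:coherent}.

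Take $y=p$ and $i=j$ in this argument. Since $Z\neq\emptyset$ and $h\le Cr_j$, the model $L(z_p,r_j)$ passes within $Cr_j$ of $z_p$. Hence
\begin{equation}\label{eq:value}
 |\ell_{p,r_j}(p)-f(p)|\le Cr_j\qquad(p\in D).
\end{equation}

\emph{Step 2: gluing.} Let $U_j=\{y\in L:\dP(y,D)<r_j\}$, and let $N_j$ be a maximal $r_j$-separated subset of $D$. As $\diam D<r_0$, the set $N_0$ is a single point $p_0$. The balls $P(p,2r_j)$, $p\in N_j$, cover $U_j$, and the balls $P(p,3r_j)$ have bounded overlap. So there are smooth functions $\psi_{j,p}\ge0$ on $L$ with
\[
 \supp\psi_{j,p}\subset P(p,3r_j),\qquad \sum_{p\in N_j}\psi_{j,p}=1\ \text{ on }U_j,\qquad |\nabla^a\partial_t^b\psi_{j,p}|\le Cr_j^{-a-2b}
\]
for $a\le1$ and $b\le2$. Starting from the constant $G_{-1}=\ell_{p_0,r_0}(p_0)$, define for $j\ge0$
\[
 g_j=\sum_{p\in N_j}\psi_{j,p}\,(\ell_{p,r_j}-G_{j-1}),\qquad G_j=G_{j-1}+g_j .
\]
Then
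\begin{equation}\label{eq:average}
 G_j=\sum_{p\in N_j}\psi_{j,p}\,\ell_{p,r_j}\qquad\text{on }U_j .
\end{equation}
Since $3r_{j+1}<r_j$, the functions $\psi_{j+1,q}$ and $g_{j+1}$ are supported in $U_j$. Therefore
\[
 g_{j+1}=\sum_{q\in N_{j+1}}\sum_{p\in N_j}\psi_{j+1,q}\,\psi_{j,p}\,(\ell_{q,r_{j+1}}-\ell_{p,r_j})\qquad\text{on }L.
\]
By \eqref{eq:coherent} and the product rule, $r_j^{a+2b-1}|\nabla^a\partial_t^bg_{j+1}(y)|\le C\beta_j(y)$. Likewise $r_0^{a+2b-1}|\nabla^a\partial_t^bg_0|\le C\gamma$, because $|\nabla\ell_{p_0,r_0}|\le\gamma$. In view of \eqref{eq:betasum}, Lemma~\ref{lem:bmo} applies with $C\gamma$ in place of $\gamma$. So $G=\lim G_j$ exists, is $\frac12$-H\"older in $t$ with constant $C\gamma$, and satisfies $\|\Lambda G\|_{\BMOP}\le C\gamma$. It equals $G_{-1}$ outside $P(p_0,3r_0)$. Since $f$ and the maps $\ell_{p,r_j}$ are $1$-Lipschitz, \eqref{eq:value} and \eqref{eq:average} give $|G_j-f|\le Cr_j$ on $D$. Thus the graph of $G$ contains $F$.

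\emph{Step 3: the spatial gradient.} Let $y\in U_j$. Subtract the fixed map $\ell_{y^*,13r_j}$ from both sides of \eqref{eq:average} and differentiate at $y$. By \eqref{eq:coherent},
\[
 |\nabla G_j(y)|\le\gamma+C\beta_j(y)\le C\gamma .
\]
Now let $y\in L$ and $J\ge0$ be arbitrary. Let $j\le J$ be the largest index with $y\in U_j$, where $U_{-1}=L$. For $j+2\le i\le J$ we have $y\notin U_{i-1}\supset\supp g_i$. Hence
\[
 |\nabla G_J(y)|\le|\nabla G_j(y)|+|\nabla g_{j+1}(y)|\le C\gamma .
\]
Letting $J\to\infty$, we see that $G$ is $C\gamma$-Lipschitz in $u$. Together with Step~2, this gives $\LipP G\le C\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Given $\varepsilon>0$, choose $0<\gamma\le\min\{1,\varepsilon\}$ so that the bound $C\gamma$ of Proposition~\ref{prop:extension} is at most $\varepsilon$. By Propositions~\ref{prop:cone} and~\ref{prop:extension}, every Borel subset of $Y$ of positive $\sigma$-measure contains a compact set of positive measure that lies in a graph of the required kind, of a type present in $\Fam$. Take a maximal disjoint family of such compact subsets of $Y$. It is countable because $\sigma$ is finite, and by maximality it covers $\sigma$-almost all of $Y$.
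\end{proof}

{\footnotesize
\begin{thebibliography}{BGHH26}

\bibitem[AT15]{AT15}
J.~Azzam and X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015), 1371--1412.

\bibitem[BEFS26]{BEFS26}
S.~Bortz, M.~Egert, S.~Ferris and O.~Saari, \emph{The parabolic Dini-$\beta$ condition and absolute continuity of surface and caloric measure}, 2026, arXiv:2608.23240.

\bibitem[BGHH26]{BGHH26}
S.~Bortz, A.~Gurung, P.~Hidalgo-Palencia and M.~Hyde, \emph{Characterization of parabolic rectifiability in terms of Jones' square function}, 2026, arXiv:2611.22866.

\bibitem[CGLT16]{CGLT16}
V.~Chousionis, J.~Garnett, T.~Le and X.~Tolsa, \emph{Square functions and uniform rectifiability}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6063--6102.

\bibitem[DS91]{DS91}
G.~David and S.~Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$. Au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

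\bibitem[DT12]{DT12}
G.~David and T.~Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1012.

\bibitem[ENV25]{ENV25}
N.~Edelen, A.~Naber and D.~Valtorta, \emph{Quantitative Reifenberg theorem for measures}, Math. Z. \textbf{310} (2025), Article 45.

\bibitem[Fab66]{Fab66}
J.~Fabius, \emph{A probabilistic example of a nowhere analytic $C^\infty$-function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 173--174.

\bibitem[HHM26]{HHM26}
J.~Hoffman, M.~Hyde and M.~Mourgoglou, \emph{Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals}, 2026, arXiv:2610.42142.

\bibitem[HKM25]{HKM25}
M.~Hallgren, R.~Koirala and Z.~Ma, \emph{Structure theory of parabolic nodal and singular sets}, 2025, arXiv:2511.11570.

\bibitem[HLN03]{HLN03}
S.~Hofmann, J.~L. Lewis and K.~Nystr\"om, \emph{Existence of big pieces of graphs for parabolic problems}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 355--384.

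\bibitem[HLN04]{HLN04}
S.~Hofmann, J.~L. Lewis and K.~Nystr\"om, \emph{Caloric measure in parabolic flat domains}, Duke Math. J. \textbf{122} (2004), 281--346.

\bibitem[Jon90]{Jon90}
P.~W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[JW35]{JW35}
B.~Jessen and A.~Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem[Koi26]{Koi26}
R.~Koirala, \emph{Parabolic rectifiable Reifenberg for measures}, 2026, arXiv:2610.35809.

\bibitem[LM95]{LM95}
J.~L. Lewis and M.~A.~M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995), no.~545.

\bibitem[Mat22]{Mat22}
P.~Mattila, \emph{Parabolic rectifiability, tangent planes and tangent measures}, Ann. Fenn. Math. \textbf{47} (2022), 855--884.

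\bibitem[Mi\'s18]{Mis18}
M.~Mi\'skiewicz, \emph{Discrete Reifenberg-type theorem}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 3--19.

\bibitem[Nab18]{Nab18}
A.~Naber, \emph{Lecture notes on rectifiable Reifenberg for measures}, 2018, arXiv:1812.07564.

\bibitem[NV17]{NV17}
A.~Naber and D.~Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) \textbf{185} (2017), 131--227.

\bibitem[Rei60]{Rei60}
E.~R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[Tol15]{Tol15}
X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part I}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3643--3665; correction, ibid. \textbf{58} (2019), Article 35.

\bibitem[Tor95]{Tor95}
T.~Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. \textbf{77} (1995), 193--227.

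\bibitem[TT15]{TT15}
X.~Tolsa and T.~Toro, \emph{Rectifiability via a square function and Preiss' theorem}, Int. Math. Res. Not. IMRN (2015), no.~13, 4638--4662.

\end{thebibliography}}

\end{document}
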